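# A short proof of the minimax rate for bandable covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Zhang and Zhou (2010) determined the minimax rate for estimating a bandable covariance matrix under the operator norm. We give a short, self-contained proof of their theorem. Every term of the lower bound comes from one second moment calculation for rank-one perturbations of the identity. The upper bound comes from applying Jensen's inequality twice to a block tridiagonal estimator. The argument needs no hypercube or packing, no Kullback–Leibler estimate, no net and no separate construction in low dimensions. It holds for all sample sizes and dimensions, and it also gives the risk bound for the tapering estimator.

## 1. Introduction

Let $X_1,\ldots,X_n$ be independent copies of a random vector in $\mathbb R^p$ with unknown mean and unknown covariance matrix $\Sigma$. When $p$ is large, accurate estimation of $\Sigma$ requires some structure. Bickel and Levina (2008) introduced a class of bandable matrices, whose entries decay away from the diagonal at a rate governed by a parameter $\alpha>0$. Cai, Zhang and Zhou (2010) found the optimal rate of convergence over this class. For a survey, see Cai, Ren and Zhou (2016).

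The original upper bound writes a tapering estimator as a sum of overlapping blocks. It controls each block by a net and a large deviation inequality, and then converts the tail bound into a risk bound. Other estimators and block decompositions were analyzed by Cai and Yuan (2012), Xiao and Bunea (2014) and Sun, Chen and Qiu (2026). The original lower bound applies Assouad's lemma to a hypercube of matrices, Le Cam's method to a diagonal family, and Assouad's lemma again to a third family when $p$ is small. Guntuboyina (2011) showed that Fano's inequality can replace Assouad's lemma, but his argument still needs a packing and the original Kullback–Leibler estimate.

In this paper we prove the following theorem from first principles. Here $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. We write $a\asymp b$ if $a/b$ lies between two positive constants depending only on the parameters $M_0$, $M$ and $\rho$ of the class.

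**Theorem 1.** *Let $\mathcal P_\alpha$ be the class of distributions defined by (2) and (3) below. For all $\alpha>0$ and all $n,p\ge1$,*

$$
\inf_{\hat\Sigma}\sup_{\mathcal P_\alpha}\mathbb E\|\hat\Sigma-\Sigma\|^2\asymp\min\Big\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n},\ \frac pn,\ 1\Big\}.\tag{1}
$$

Cai, Zhang and Zhou assume that $p\le e^{\gamma n}$ for a constant $\gamma$. The first entry of the minimum is then at most $1+\gamma$, so the last entry can be dropped and (1) becomes their Theorem 1.

The main simplification is in the lower bound. Let $v$ have entries $\pm k^{-1/2}$ in its first $k$ coordinates and zeros elsewhere. The matrix $I+\lambda vv^\top$ is bandable for $\lambda$ up to order $k^{-\alpha}$. With random signs, it is hard to distinguish from $I$ for $\lambda$ up to order $\sqrt{k/n}$. These two constraints meet at $k=n^{1/(2\alpha+1)}$, which gives the first term of (1). Stopping at $k=p$ gives $p/n$, and taking $v$ to be a random coordinate vector gives $(\log p)/n$. Thus one lemma, which compares the identity with a single mixture, covers every regime.

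That lemma combines two known ideas. Second moment calculations for rank-one mixtures were used in sparse spiked models by Berthet and Rigollet (2013) and Cai, Ma and Wu (2015), and the Cauchy–Schwarz step is that of Brown and Low (1996). The coordinate mixture is the diagonal family of Cai, Zhang and Zhou. The observation that sign spikes can replace their two hypercubes is, to our knowledge, new.

For the upper bound we keep three block diagonals of an unbiased estimator. Bounding a matrix through the norms of its blocks follows Cai and Yuan (2012), and a block tridiagonal estimator is used under privacy constraints by Cai and Li (2026). Each block is tested against random vectors from the unit ball. This device comes from the PAC-Bayesian proof of Proposition 1 in Zhivotovskiy (2024). Here it reduces to conditioning on one event, and it bounds the mean squared error without passing through a tail bound.

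Section 2 defines the parameter space and the estimator. Section 3 proves Theorem 1 and then discusses tapering. The three auxiliary lemmas are proved in Section 4. None of the results cited above is used in the proofs.

## 2. Methodology

Fix $\alpha,M_0,M,\rho>0$. The class $\mathcal P_\alpha$ consists of the distributions of $X_1$ whose covariance matrix $\Sigma=(\sigma_{ij})$ satisfies

$$
\|\Sigma\|\le M_0,\qquad \max_j\sum_{i:\,|i-j|>\ell}|\sigma_{ij}|\le M\ell^{-\alpha}\quad\text{for all }\ell>0,\tag{2}
$$

and which are sub-Gaussian in the sense that

$$
\mathbb P\{|v^\top(X_1-\mathbb EX_1)|>t\}\le e^{-\rho t^2/2}\quad\text{for all }t>0\text{ and }\|v\|=1.\tag{3}
$$

It makes no difference below whether $\ell$ ranges over integers or over real numbers.

### Estimation procedure

Let $n\ge2$ and $m=\lfloor n/2\rfloor$, so that $m\ge n/3$. To remove the unknown mean, set

$$
Y_l=\frac{X_{2l}-X_{2l-1}}{\sqrt2},\qquad S=\frac1m\sum_{l=1}^mY_lY_l^\top .
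$$

The $Y_l$ are independent and identically distributed, and $\mathbb ES=\Sigma$.

Given an integer $1\le k\le p$, divide $\{1,\ldots,p\}$ into consecutive intervals of length $k$, allowing the first and last to be shorter. Write $x_a$ and $A_{ab}$ for the corresponding blocks of a vector $x$ and a matrix $A$. Let $\mathcal T(A)$ be obtained from $A$ by setting to zero all blocks with $|a-b|>1$. The estimator is

$$
\hat\Sigma_k=\mathcal T(S).\tag{4}
$$

## 3. The optimal rate under the operator norm

Set

$$
\kappa=n^{1/(2\alpha+1)},\qquad k_*=\min\{\lceil\kappa\rceil,p\},\qquad \epsilon_*^2=\frac{k_*+\log p}{n}.
$$

Note that $\kappa/n=\kappa^{-2\alpha}=n^{-2\alpha/(2\alpha+1)}$. Since $\lceil\kappa\rceil\le2\kappa$ and $\log p\le p$,

$$
\min\{\kappa+\log p,\,p\}\le k_*+\log p\le2\min\{\kappa+\log p,\,p\}.
$$

Theorem 1 therefore says that the minimax risk is of order $\min\{\epsilon_*^2,1\}$. We prove the two inequalities in turn.

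### 3.1. Minimax upper bound

**Theorem 2.** *If $n\ge2$ and $k+\log p\le n$, then the estimator (4) satisfies*

$$
\sup_{\mathcal P_\alpha}\big(\mathbb E\|\hat\Sigma_k-\Sigma\|^2\big)^{1/2}\le\frac{2500}{\rho}\sqrt{\frac{k+\log p}{n}}+Mk^{-\alpha}\,\mathbf 1\{k<p\}.\tag{5}
$$

This gives the upper bound in Theorem 1. If $\epsilon_*<1$, then $n\ge2$ and we take $k=k_*$. Either $k_*=p$, or $k_*\ge\kappa$ and $k_*^{-2\alpha}\le\kappa/n\le\epsilon_*^2$. So the right side of (5) is at most $(2500/\rho+M)\epsilon_*$. If $\epsilon_*\ge1$, we use the zero estimator, whose risk is at most $M_0^2$.

The proof of Theorem 2 uses two lemmas. The first passes from a matrix to a scalar, and the second is the usual moment generating function bound for that scalar.

**Lemma 1.** *Let $A$ be a fixed $q\times r$ matrix, and let $U$ and $U'$ be independent and uniform on the unit balls of $\mathbb R^q$ and $\mathbb R^r$. Then*

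$$
\cosh(\|A\|/4)\le2^{q+r}\,\mathbb E\cosh(U^\top AU').
$$

**Lemma 2.** *Under (3), for $\|u\|,\|v\|\le1$ and $|t|\le1/2$,*

$$
\mathbb E\exp\Big\{\frac{\rho mt}{8}\,u^\top(S-\Sigma)v\Big\}\le e^{2mt^2}.
$$

*Proof of Theorem 2.* Let $D=S-\Sigma$ and $\Delta=\max_{|a-b|\le1}\|D_{ab}\|$. Then

$$
\hat\Sigma_k-\Sigma=\mathcal T(D)+(\mathcal T(\Sigma)-\Sigma).
$$

The bias $\mathcal T(\Sigma)-\Sigma$ is symmetric, and its nonzero entries have $|i-j|>k$. Its norm is at most its largest absolute column sum, which is at most $Mk^{-\alpha}$ by (2). If $k=p$, there are at most two intervals and the bias is zero.

For unit vectors $x$ and $y$, the Cauchy–Schwarz inequality on each of the three block diagonals gives

$$
x^\top\mathcal T(D)y\le\Delta\sum_{|a-b|\le1}\|x_a\|\,\|y_b\|\le3\Delta .
$$

Hence $\|\mathcal T(D)\|\le3\Delta$, and it remains to bound $\mathbb E\Delta^2$.

Put $\epsilon^2=(k+\log p)/n\le1$ and $\theta=\rho m\epsilon/64$. Apply Lemma 1 to $4\theta D_{ab}$, with $U,U'$ independent of the sample. Then apply Lemma 2 with $t=\pm\epsilon/2$, conditionally on $U,U'$, which we pad with zeros. This gives

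$$
\mathbb E\cosh(\theta\|D_{ab}\|)\le4^k\,\mathbb E\cosh(4\theta\,U^\top D_{ab}U')\le4^ke^{m\epsilon^2/2}.
$$

The function $x\mapsto\cosh\sqrt x=\sum_{j\ge0}x^j/(2j)!$ is convex on $[0,\infty)$, and $\Delta$ is a maximum over at most $3p$ blocks. By Jensen's inequality,

$$
\cosh\big(\theta\sqrt{\mathbb E\Delta^2}\big)\le\mathbb E\cosh(\theta\Delta)\le3p\,4^ke^{m\epsilon^2/2}.
$$

Now $\cosh x\ge e^x/2$, and $\log(6p\,4^k)\le4(k+\log p)\le12m\epsilon^2$. Taking logarithms yields $\theta\sqrt{\mathbb E\Delta^2}\le13m\epsilon^2$. Thus $3\sqrt{\mathbb E\Delta^2}\le2500\epsilon/\rho$, and (5) follows. ∎

### 3.2. Minimax lower bound

Let $\tau=\min\{M_0/2,\ 1/(2\rho),\ M\}$.

**Theorem 3.** *For all $n,p\ge1$,*

$$
\inf_{\hat\Sigma}\sup_{\mathcal P_\alpha}\mathbb E\|\hat\Sigma-\Sigma\|^2\ge\frac{\tau^2}{48}\min\{\epsilon_*^2,1\}.
$$

*The same bound holds when the supremum is restricted to the centered normal distributions in $\mathcal P_\alpha$.*

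The proof consists of two applications of the following lemma.

**Lemma 3.** *Let $0\le\lambda\le1/2$, and let $V,V'$ be independent and uniform on a finite set $\mathcal V$ of unit vectors in $\mathbb R^p$. Suppose that*

$$
Q:=\mathbb E\exp\{n\lambda^2(V^\top V')^2\}\le2 .
$$

*Then every estimator of $\Sigma$ based on $n$ observations has maximum risk at least $\tau^2\lambda^2/6$ over the distributions*

$$
N(0,\tau I)\qquad\text{and}\qquad N\big(0,\tau(I+\lambda vv^\top)\big),\quad v\in\mathcal V.\tag{6}
$$

*Proof of Theorem 3.* Let $g$ denote a standard normal variable independent of $V,V'$. The covariance matrices in (6) have norm at most $2\tau\le\min\{M_0,1/\rho\}$. Since $\mathbb P\{|g|>t\}\le e^{-t^2/2}$, the distributions (6) satisfy (3) and the first condition in (2). For each choice of $\mathcal V$ and $\lambda$, we need only check the decay condition in (2) and the bound $Q\le2$.

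*Coordinate vectors.* Let $\mathcal V$ be the standard basis, and let $\lambda^2=\frac14\min\{(\log p)/n,\,1\}$. The matrices in (6) are diagonal, so the decay condition holds. Since $V^\top V'$ equals $1$ with probability $1/p$ and $0$ otherwise,

$$
Q\le1+e^{n\lambda^2}/p\le2 .
$$

*Sign vectors.* Write $k=k_*$. Let $\mathcal V=\{\pm k^{-1/2}\}^k\times\{0\}^{p-k}$ and $\lambda^2=k/(4n)$. Since $k\le\lceil\kappa\rceil\le\min\{n,2\kappa\}$, we have $\lambda\le1/2$ and $\lambda\le\sqrt{\kappa/n}=\kappa^{-\alpha}$.

The nonzero entries of $\tau\lambda vv^\top$ have $|i-j|\le k-1<\kappa$, so the sum in (2) vanishes for $\ell\ge\kappa$. For $\ell<\kappa$, it is at most $\tau\lambda\le M\kappa^{-\alpha}\le M\ell^{-\alpha}$. The decay condition therefore holds.

Next, $kV^\top V'$ is a sum of $k$ independent uniform signs. Using $e^{x^2/2}=\mathbb Ee^{xg}$ and $\cosh x\le e^{x^2/2}$, we get

$$
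Q=\mathbb E\exp\big\{g\sqrt{k/2}\;V^\top V'\big\}=\mathbb E\cosh^k\big(g/\sqrt{2k}\big)\le\mathbb Ee^{g^2/4}=\sqrt2 .
$$

Lemma 3 applies in both cases. The larger of the two values of $\lambda^2$ is at least their average, which is at least $\frac18\min\{\epsilon_*^2,1\}$. ∎

Theorems 2 and 3 together prove Theorem 1.

### 3.3. Discussion

The following remarks are not needed for Theorem 1.

**Remark 1.** Theorem 2 contains the risk bound for the tapering estimator. For $h=0,\ldots,k-1$, partition the indices according to the value of $\lfloor(i+h)/k\rfloor$. The proportion of these partitions for which $\mathcal T$ keeps the entry $(i,j)$ is

$$
w_{ij}=\min\{1,(2-|i-j|/k)_+\}.
$$

These are the weights of Cai, Zhang and Zhou (2010) with tapering parameter $2k$. Also, as in Hoeffding (1963), the average of $S$ over all orderings of the sample is the unbiased sample covariance matrix.

The tapered sample covariance matrix is thus an average of estimators of the form (4), and it satisfies (5) by the triangle inequality. Replacing the divisor $n-1$ by $n$ adds at most $M_0/n$ to the right side of (5). This recovers Theorem 2 of their paper.

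**Remark 2.** One mixture suffices because the largest eigenvalue is already as hard to estimate as the whole matrix. Indeed, $\|I+\lambda vv^\top\|-\|I\|=\lambda$, so the proof of Lemma 3 applies equally to estimators of the number $\|\Sigma\|$ under squared error loss. Since $\big|\|\hat\Sigma\|-\|\Sigma\|\big|\le\|\hat\Sigma-\Sigma\|$, the minimax rate for estimating $\|\Sigma\|$ over $\mathcal P_\alpha$ is also given by (1).

## 4. Proofs of the auxiliary lemmas

*Proof of Lemma 1.* Choose unit vectors $u,u'$ with $u^\top Au'=\|A\|$. The balls of radius $1/2$ centered at $u/2$ and $u'/2$ lie inside the unit balls. Hence $U$ and $U'$ both fall in these smaller balls with probability $2^{-q-r}$. Given this event, they are independent with means $u/2$ and $u'/2$, so $U^\top AU'$ has conditional mean $\|A\|/4$. Since $\cosh$ is positive and convex,

$$
\mathbb E\cosh(U^\top AU')\ge2^{-q-r}\cosh(\|A\|/4).\qquad∎
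$$

*Proof of Lemma 2.* Integrating (3) gives $\mathbb E\{u^\top(X_1-\mathbb EX_1)\}^{2j}\le j!\,(2/\rho)^j$ for $j\ge1$. By Minkowski's inequality, $\mathbb E(u^\top Y_1)^{2j}\le j!\,(4/\rho)^j$, and the same holds for $v$. For $\xi=(u^\top Y_1)(v^\top Y_1)$, the Cauchy–Schwarz inequality then gives

$$
\mathbb E|\xi-\mathbb E\xi|^j\le2^j\,\mathbb E|\xi|^j\le j!\,(8/\rho)^j .
$$

Expanding the exponential, we obtain for $|t|\le1/2$

$$
\mathbb E\exp\Big\{\frac{\rho t}{8}(\xi-\mathbb E\xi)\Big\}\le1+\sum_{j\ge2}|t|^j\le1+2t^2\le e^{2t^2}.
$$

The lemma follows because $m\,u^\top(S-\Sigma)v$ is a sum of $m$ independent copies of $\xi-\mathbb E\xi$. ∎

*Proof of Lemma 3.* By rescaling we may take $\tau=1$. Let $Z\sim N(0,I)$ and $g,g'\sim N(0,1)$ be independent. The vector $Z+\sqrt\lambda\,gv$ has law $N(0,I+\lambda vv^\top)$. The density of this law with respect to $N(0,I)$ is therefore

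$$
f_v(x)=\mathbb E\exp\{\sqrt\lambda\,g\,v^\top x-\lambda g^2/2\}.
$$

For unit vectors $v$ and $w$, integrating over $Z$, then $g'$, then $g$ gives

$$
\mathbb Ef_v(Z)f_w(Z)=\mathbb Ee^{\lambda gg'v^\top w}=\{1-\lambda^2(v^\top w)^2\}^{-1/2}\le e^{\lambda^2(v^\top w)^2}.
$$

The last step uses $(1-x)^{-1/2}\le e^x$ for $0\le x\le1/2$.

Write $\mathbb E_0$ and $\mathbb E_v$ for expectation over the sample under the distributions (6), and let

$$
L=\frac1{|\mathcal V|}\sum_{v\in\mathcal V}\prod_{l=1}^nf_v(X_l).
$$

By independence of the observations and the preceding bound, $\mathbb E_0L^2\le Q\le2$.

Let $R^2$ be the maximum risk of an estimator $\hat\Sigma$ over (6). For each $v\in\mathcal V$,

$$
\lambda\le\|\hat\Sigma-I\|+\|\hat\Sigma-(I+\lambda vv^\top)\|.
$$

Take $\mathbb E_v$ of both sides and average over $v$. By the Cauchy–Schwarz inequality,

$$
\lambda\le\mathbb E_0\big(L\,\|\hat\Sigma-I\|\big)+R\le(\sqrt2+1)R .
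$$

Since $(\sqrt2+1)^2<6$, we conclude that $R^2\ge\lambda^2/6$. ∎

## References

Berthet, Q. and Rigollet, P. (2013). Optimal detection of sparse principal components in high dimension. *Ann. Statist.* **41** 1780–1815.

Bickel, P. J. and Levina, E. (2008). Regularized estimation of large covariance matrices. *Ann. Statist.* **36** 199–227.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

Cai, T. T. and Li, Y. (2026). Minimax and adaptive covariance matrix estimation under differential privacy. Preprint.

Cai, T. T., Ma, Z. and Wu, Y. (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. *Probab. Theory Related Fields* **161** 781–815.

Cai, T. T., Ren, Z. and Zhou, H. H. (2016). Estimating structured high-dimensional covariance and precision matrices: Optimal rates and adaptive estimation. *Electron. J. Stat.* **10** 1–59.

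Cai, T. T. and Yuan, M. (2012). Adaptive covariance matrix estimation through block thresholding. *Ann. Statist.* **40** 2014–2042.

Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. *Ann. Statist.* **38** 2118–2144.

Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. *IEEE Trans. Inform. Theory* **57** 2386–2399.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Sun, H.-X., Chen, S. X. and Qiu, Y. (2026). Localization estimator for high dimensional tensor covariance matrices. arXiv:2601.06989.

Xiao, L. and Bunea, F. (2014). On the theoretic and practical merits of the banding estimator for large covariance matrices. arXiv:1402.0844.

Zhivotovskiy, N. (2024). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. *Electron. J. Probab.* **29**. arXiv:2108.08198.
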